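\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Dc}{\mathcal{D}_+^\circ}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rea}{Re}

\begin{document}
\title[A short proof of soliton resolution for the Benjamin--Ono equation]
{A short proof of soliton resolution for the Benjamin--Ono equation in the sharp well-posedness space}
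\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pan and Tian that a solution of the Benjamin--Ono equation with $u_0,\langle x\rangle^\beta u_0\in H^s(\R)$, $s>-\frac12$, $\beta>\frac12$, resolves in $H^s(\R)$ into solitons and free radiation. The proof also covers all data in $H^s(\R)\cap L^1(\R)$.

We use no Jost solutions, distorted Fourier transform or weighted limiting absorption principle. The radiation comes from a Duhamel form of G\'erard's explicit formula, which is estimated by the free dispersive inequality and one trace-class bound. Singular spectrum is excluded by a Riccati-type identity for the resolvent of the Lax operator.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This work concerns the long-time behaviour of real solutions of the Benjamin--Ono (BO) equation
\begin{equation}\label{eq:BO}
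\partial_tu-\partial_x|D|u+\partial_x(u^2)=0,\qquad u(0,x)=u_0(x),\qquad (t,x)\in\R^2,
\end{equation}
where $D=-i\partial_x$. The equation goes back to Benjamin \cite{Benjamin} and Davis and Acrivos \cite{DA} as a model of internal waves in deep water. Killip, Laurens, and Vi\c{s}an \cite{KLV} proved that it is globally well-posed in $H^s(\R)$ for all $s>-\frac12$. Its solitons are
\[
R_p\Bigl(x-\frac{t}{\im p}\Bigr),\qquad R_p(x)=\frac{2\im p}{|x+p|^2},\qquad p\in\C_+ .
\]
The soliton resolution conjecture predicts that a solution eventually splits into such waves and a solution of the linear equation. The first general result was derived from the explicit formula of G\'erard \cite{Gerard}.

\begin{prop}[Gassot, G\'erard, and Miller \cite{GGM}]\label{prop:GGM}
Suppose that $u_0$ is real, $u_0,xu_0\in H^1(\R)$, and $x^2u_0-c_0\in L^2(\R)$ for some constant $c_0$. As $t\to\pm\infty$, the solution is the sum of finitely many solitons, a free wave $e^{t\partial_x|D|}u_\infty^\pm$, and a remainder tending to zero in $H^1(\R)$.
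\end{prop}

Gassot and G\'erard \cite{GG} then treated a class of solutions with infinitely many solitons and no radiation. Badreddine, Killip, and Vi\c{s}an \cite{BKVasymp} found the asymptotics of every $L^2$ solution in windows moving at constant speed. Pan and Tian \cite[Theorem~1.9]{PT} obtained global resolution in $H^s$, for every $s>-\frac12$, assuming only that $\langle x\rangle^\beta u_0\in H^s$ for some $\beta>\frac12$. They also showed that $\beta=\frac12$ does not suffice.

To describe these arguments, let $\Pi$ be the projection onto positive frequencies and let $L_+^2=\Pi L^2(\R)$. The Lax operator and the coordinate operator on $L^2_+$ are
\[
L_{u_0}=D-T_{u_0},\quad T_{u_0}h=\Pi(u_0h),\qquad
\widehat{X^*h}=i\partial_\xi\widehat h\ \text{ on }(0,\infty),
\]
where $\Dom(X^*)=\{h\in L^2_+:\widehat h\in H^1(0,\infty)\}$. The proof in \cite{PT} is long for three reasons.
\begin{enumerate}[(I)]
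\item As in \cite{GGM}, the radiation is identified along the rays $x=-2t\la$ in the distorted Fourier representation of $L_{u_0}$. This calls for Jost solutions, control of their dependence on $\la$, and estimates for several oscillatory remainders.
\item Singular continuous spectrum is excluded by a Fredholm analysis of the boundary values of the resolvent.
\item For $s<0$, eigenfunctions, scattering data and remainders must all be followed along a smooth approximation of $u_0$.
\end{enumerate}

\begin{problem}
Can soliton resolution be proved, under the same hypotheses, without any stationary scattering theory?
\end{problem}

We show that it can. The explicit formula provides operators $U(t)$ with $\Pi u(t)=U(t)\Pi u_0$, and we deal with the three points as follows.
\begin{itemize}
\item For (I), we prove directly that a wave packet placed far to the left evolves under $U(t)$ almost freely, uniformly for all $t>0$. Every weak limit of $e^{-itD^2}U(t)$ intertwines $L_{u_0}$ with $D$. These two facts force such a limit to invert a wave operator of the pair $(L_{u_0},D)$.
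\item For (II), the commutator of $X^*$ with $L_{u_0}$ expresses the derivative of a resolvent matrix element through the resolvent itself. One integration then bounds the spectral density.
\item For (III), we define $U(t)$ once as a weak operator limit. It is enough that $U(t)$ be a contraction, and no approximation of $u_0$ occurs afterwards.
\end{itemize}

\subsection{Main results}
The first result needs no decay of the potential.

\begin{theorem}[Absolute continuity of the positive spectrum]\label{thm:ac}
If $u_0\in H^s(\R)$ is real and $s>-\frac12$, then the spectrum of $L_{u_0}$ in $(0,\infty)$ is purely absolutely continuous.
\end{theorem}

\begin{re}
This statement is part of \cite[Theorem~1.7]{PT}. The proof given here is different and takes less than a page.
\end{re}

\begin{theorem}[Soliton resolution in the sharp well-posedness space]\label{thm:main}
Let $s>-\frac12$ and let $u_0\in H^s(\R)$ be real. Assume that
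\begin{equation}\label{eq:decay}
\langle x\rangle^\beta u_0\in H^s(\R)\ \text{ for some }\beta>\tfrac12,\qquad\text{or}\qquad u_0\in L^1(\R).
\end{equation}
Let $\la_1<\la_2<\dots<0$ be the negative eigenvalues of $L_{u_0}$, let $N\in\{0,1,\dots,\infty\}$ be their number, and let $f_j$ be normalized eigenfunctions. Then $f_j\in\Dom(X^*)$, the numbers $p_j=-\langle f_j,X^*f_j\rangle$ satisfy $\im p_j=1/(2|\la_j|)$, and $\sum_j|\la_j|<\infty$.

Moreover, there are real functions $u_\infty^\pm\in H^s(\R)$ and a constant $C$ such that, for every $\delta>0$,
\begin{multline}\label{eq:resolution}
\limsup_{t\to\pm\infty}\Bigl\|u(t)-\sum_{|\la_j|\ge\delta}R_{p_j}\Bigl(\cdot-\frac{t}{\im p_j}\Bigr)-e^{t\partial_x|D|}u_\infty^\pm\Bigr\|_{H^s}\\
\le C\Bigl(\sum_{|\la_j|<\delta}|\la_j|\Bigr)^{1/2}.
\end{multline}
In particular, if $N=\infty$, the left side tends to zero as $\delta\to0^+$. If $N<\infty$, then
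\begin{equation}\label{eq:resolution-finite}
\lim_{t\to\pm\infty}\Bigl\|u(t)-\sum_{j=1}^NR_{p_j}\Bigl(\cdot-\frac{t}{\im p_j}\Bigr)-e^{t\partial_x|D|}u_\infty^\pm\Bigr\|_{H^s}=0.
\end{equation}
\end{theorem}

\begin{re}
With the first alternative in \eqref{eq:decay}, this is the full statement of \cite[Theorem~1.9]{PT}. The second alternative appears to be new. The decay hypothesis is used only to prove Lemma~\ref{lem:trace}. The radiation profiles are given by
\[
\Pi u_\infty^\pm=\Omega_\pm^*\Pi u_0,\qquad
\Omega_\pm=\operatorname*{s-lim}_{T\to\pm\infty}e^{-iTL_{u_0}}e^{iTD}.
\]
\end{re}

\subsection{Plan of the proof}
Section~\ref{sec:prelim} states the three results that we import: well-posedness, the explicit formula for smooth data, and Birman's trace-class theorem. No result of \cite{PT} is used. Section~\ref{sec:transport} constructs $U(t)$. Section~\ref{sec:spectrum} describes the spectrum of $L_{u_0}$ and proves Theorem~\ref{thm:ac}. Sections~\ref{sec:solitons} and~\ref{sec:radiation} find the asymptotics of $U(t)$ on eigenfunctions and on the absolutely continuous subspace. Section~\ref{sec:final} adds the two parts.

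Several steps come from earlier work, and we include their proofs for completeness. Section~\ref{sec:solitons} is the argument of \cite[Section~4]{GGM}, which is also used in \cite{BKVasymp,PT}. The passage from weak to strong convergence by comparing norms is also from \cite{GGM}. Lemma~\ref{lem:comm} and Proposition~\ref{prop:Wu} adapt computations of \cite{Wu,BKV,BKVasymp}; see also \cite[Section~4]{PT}. From \cite{PT} we take two ideas: an induction on Sobolev scales, and the use of trace-class theory for the completeness of $\Omega_\pm$. For the Calogero--Moser equation, a weak operator limit of Lax propagators appears in \cite{TZ}, and the explicit formula is expanded about the free operator, for small data, in \cite{KLMV}.

The new steps are the radiation argument in Section~\ref{sec:radiation} and the proof of Theorem~\ref{thm:ac}. The former is modelled on the proofs of the trace-class theorem by Rosenblum \cite{Rosenblum} and Pearson \cite{Pearson}. The latter is a positive commutator argument in the spirit of Mourre \cite{Mourre}.

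\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
We set $\widehat f(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f\,\rmd x$ and $\langle f,g\rangle=\int\overline fg\,\rmd x$. The same bracket denotes Sobolev duality, and $\|\cdot\|$ is the $L^2$ norm. Put $H^r_+=\Pi H^r(\R)$, $P_M=\mathbf 1_{(0,M)}(D)$, and
\[
\Dc=\{g:\widehat g\in C_c^\infty(0,\infty)\},\qquad \mathcal D=H_+^{1/2}\cap\Dom(X^*).
\]
The space $\Dc$ is dense in each $H^r_+$ and is a core for $D$ on $L^2_+$. For $z\in\C_+$, the evaluations
\[
h(z)=(2\pi)^{-1/2}\int_0^\infty e^{iz\xi}\,\widehat h(\xi)\,\rmd\xi
\]
are bounded functionals on each $H^r_+$, and they separate points. We write $I_+h=\sqrt{2\pi}\,\widehat h(0+)$ whenever the limit exists.

For $a\ge0$, let $S_a$ be multiplication by $e^{iax}$ on $H^r_+$, so that $\widehat{S_a^*h}(\xi)=\widehat h(\xi+a)$ for $\xi>0$. Put $X_a=ia^{-1}(S_a^*-1)$. Then $h\in\Dom(X^*)$ exactly when $X_ah$ converges in $L^2$ as $a\to0^+$, and the limit is $X^*h$. The operator $X^*$ is closed. For $g\in\Dc$ and $h\in\Dom(X^*)$, integration by parts gives
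\begin{equation}\label{eq:Xfacts}
\langle g,X^*h\rangle=\langle xg,h\rangle,\qquad \im\langle h,X^*h\rangle=-\frac{|I_+h|^2}{4\pi}.
\end{equation}

For a self-adjoint operator $A\ge1$, let $\mathcal H^r(A)$ be the space with norm $\|A^r\cdot\|$, completed if $r<0$. Replacing $A$ by $A+c$ with $c\ge0$ changes this norm by a factor controlled by $c$ and $r$.

\subsection{Preliminaries}
We use the standard product law (see, for example, \cite{BH})
\begin{equation}\label{eq:product}
\|vf\|_{H^c}\lesssim\|v\|_{H^a}\|f\|_{H^b}\quad\text{if }a+b>0,\ \ c\le\min\{a,b\},\ \ c<a+b-\tfrac12 .
\end{equation}
Let $-\frac12<\sigma<0$. By \eqref{eq:product}, $\|T_vf\|_{H^{-1/2}}\lesssim\|v\|_{H^\sigma}\|f\|_{H^\theta}$ for $-\sigma<\theta<\frac12$. Hence $L_v:H^{1/2}_+\to H_+^{-1/2}$ depends continuously in norm on $v\in H^\sigma$. For real $v$, it defines a self-adjoint operator with form domain $H^{1/2}_+$. For $v$ in a bounded set of $H^\sigma$ and $\ka$ large, we have $L_v+\ka\ge1$ and
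\begin{equation}\label{eq:form-scale}
\mathcal H^r(L_v+\ka)=H^r_+\quad\text{for }|r|\le\tfrac12,
\end{equation}
with uniformly equivalent norms. Here the case $r=\frac12$ is the form bound, and the other cases follow by duality and interpolation.

\begin{prop}[Killip, Laurens, and Vi\c{s}an {\cite[Theorem~1.1, Proposition~3.2, Lemma~4.4 and Corollary~5.3]{KLV}}]\label{prop:KLV}
Let $-\frac12<\sigma<0$ and let $u_0\in H^\sigma$ be real. The essential spectrum of $L_{u_0}$ is $[0,\infty)$, and the solution of \eqref{eq:BO} satisfies $\sup_t\|u(t)\|_{H^\sigma}<\infty$. If real data $u_{0,n}\in H^\infty$ converge to $u_0$ in $H^\sigma$, then their solutions satisfy $u_n(t)\to u(t)$ in $H^\sigma$ for every $t$.
\end{prop}

\begin{prop}[G\'erard {\cite[Section~3]{Gerard}}]\label{prop:Gerard}
Let $u_0\in H^\infty$ be real and let $t\in\R$. There is a unitary operator $U(t)$ on $L^2_+$ such that $U(t)L_{u_0}U(t)^*=L_{u(t)}$, $U(t)\Pi u_0=\Pi u(t)$, and
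\[
[U(t)f](z)=\frac1{2\pi i}I_+\bigl[(X^*-2tL_{u_0}-z)^{-1}f\bigr],\qquad f\in L^2_+,\ z\in\C_+ .
\]
Here $X^*-2tL_{u_0}$ is the maximal dissipative realization, whose domain contains $H^1_+\cap\Dom(X^*)$.
\end{prop}

In the terms of \cite{Gerard}, $U(t)$ is the Lax propagator multiplied on the right by $e^{itL_{u_0}^2}$. The formula is recorded for arbitrary $f$ in \cite[Lemma~4.1]{GGM} and \cite[Propositions~3.9 and~4.3]{BKVasymp}.

\begin{prop}[Birman; see {\cite[Theorem~XI.10]{RS}}]\label{prop:Birman}
Let $A$ and $B$ be self-adjoint, bounded below, and with the same form domain. Suppose that $\mathbf 1_I(A)(A-B)\mathbf 1_I(B)$ is trace class for every bounded interval $I$. Then $e^{-iTA}e^{iTB}$ converges strongly on the absolutely continuous subspace of $B$ as $T\to\pm\infty$. Each limit maps this subspace unitarily onto that of $A$ and intertwines $B$ with $A$.
\end{prop}

From now on $s>-\frac12$, $u_0\in H^s$ is real, and
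\[
L=L_{u_0},\qquad q=\Pi u_0,\qquad \Res_z=(L-z)^{-1}.
\]
For $z$ in the resolvent set, $\Res_z$ maps $H^{-1/2}_+$ onto $H^{1/2}_+$. Hypothesis \eqref{eq:decay} is not assumed until Section~\ref{sec:radiation}.

\section{The explicit formula in the sharp well-posedness space}\label{sec:transport}

\begin{prop}[Transport operators]\label{prop:U}
There are a constant $\ka$ and contractions $U(t)$ on $L^2_+$, $t\in\R$, with the following properties. The operators $A_t=L_{u(t)}+\ka$ satisfy $A_t\ge1$, and uniformly in $t$,
\begin{equation}\label{eq:scale}
\mathcal H^r(A_t)=H^r_+,\qquad \|U(t)f\|_{H^r}\lesssim\|f\|_{H^r}\qquad\text{for }|r|\le s+1 .
\end{equation}
Furthermore, $U(t)q=\Pi u(t)$ and
\begin{equation}\label{eq:explicit}
\bigl[U(t)(X^*-2tL-z)h\bigr](z)=\frac{I_+h}{2\pi i},\qquad h\in\mathcal D,\ z\in\C_+ .
\end{equation}
\end{prop}

\begin{proof}
Fix $t$ and $\sigma\in(-\frac12,0)$ with $\sigma\le s$. Choose real $u_{0,n}\in H^\infty$ converging to $u_0$ in $H^\sigma$, and let $U_n$ be the operators given by Proposition~\ref{prop:Gerard} at time $t$. They intertwine $L_{u_{0,n}}$ with $L_{u_n(t)}$. By \eqref{eq:form-scale}, they are therefore bounded on $H_+^{\pm1/2}$, uniformly in $n$. They satisfy \eqref{eq:explicit}, with $L_{u_{0,n}}$ in place of $L$, for $h\in H^1_+\cap\Dom(X^*)$. Approximating $h$ by $e^{-\varepsilon D}h$ extends this identity to $h\in\mathcal D$.

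Let $U(t)$ be a limit of a subsequence of $U_n$ in the weak operator topology of $L^2_+$. It is a contraction. By the uniform bounds and density, the convergence also holds in the weak operator topologies of $H_+^{\pm1/2}$. Now $\Pi u_{0,n}\to q$ and $\Pi u_n(t)\to\Pi u(t)$ in $H^{-1/2}$. Also $L_{u_{0,n}}\to L$ and $L_{u_n(t)}\to L_{u(t)}$ in norm from $H_+^{1/2}$ to $H_+^{-1/2}$. Passing to the limit gives \eqref{eq:explicit}, $U(t)q=\Pi u(t)$, and $U(t)L=L_{u(t)}U(t)$ on $H_+^{1/2}$.

The orbit is bounded in $H^\sigma$. So for large $\ka$ we have $A_t\ge1$, and the first assertion in \eqref{eq:scale} holds for $|r|\le\frac12$. Since $U(t)A_0^{-1}=A_t^{-1}U(t)$, the operator $U(t)$ is a contraction from $\mathcal H^r(A_0)$ to $\mathcal H^r(A_t)$ for every $r$. Thus the first assertion in \eqref{eq:scale} implies the second for the same $r$.

Suppose that \eqref{eq:scale} holds for some $r\in(-\frac12,s]$. Then $u(t)=2\rea U(t)q$ is bounded in $H^r$. Choose $\theta$ with $\max\{|r|,\frac12\}<\theta<r+1$. By \eqref{eq:product}, $T_{u(t)}:H^\theta_+\to H^r_+$ is uniformly bounded. After increasing $\ka$, the operator $T_{u(t)}(D+\ka)^{-1}$ has norm at most $\frac12$ on $H^r_+$. Hence $A_t:H_+^{r+1}\to H_+^r$ is an isomorphism with uniform bounds, and \eqref{eq:scale} holds for $r+1$.

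Start from the $r\in(-\frac12,\frac12]$ for which $s-r$ is an integer. Finitely many steps give \eqref{eq:scale} for $s+1$. Duality and interpolation give the remaining exponents.
\end{proof}

\section{Negative spectrum and the positive absolutely continuous spectrum}\label{sec:spectrum}

\subsection{The coordinate commutator and the bound states}

\begin{lemma}[Commutator identity]\label{lem:comm}
Let $h\in H_+^{1/2}$ and $z\in\C$, and suppose that $g=(L-z)h$ belongs to $\Dom(X^*)$. If $z\ne0$, then $I_+h$ exists,
\begin{equation}\label{eq:zero-frequency}
-zI_+h=I_+g+\langle q,h\rangle,
\end{equation}
and, as $a\to0^+$,
\begin{equation}\label{eq:comm}
(L-z)X_ah\longrightarrow X^*g-ih+\frac{i}{2\pi}(I_+h)\,q\qquad\text{in }H_+^{-1/2}.
\end{equation}
If $z=0$ and $g=0$, then $\langle q,h\rangle=0$.
\end{lemma}

\begin{proof}
For almost every $\xi>0$,
\begin{equation}\label{eq:Fourier}
(\xi-z)\widehat h(\xi)=\widehat g(\xi)+\frac1{\sqrt{2\pi}}\int_0^\infty\widehat u_0(\xi-\eta)\widehat h(\eta)\,\rmd\eta .
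\end{equation}
The integral is continuous in $\xi$, because $u_0\in H^{-1/2}$ and $h\in H^{1/2}$. Since $u_0$ is real, its value at $\xi=0$ is $\langle q,h\rangle$. For $z\ne0$ this proves that $I_+h$ exists and satisfies \eqref{eq:zero-frequency}. For $z=0$ and $g=0$, it proves that $\langle q,h\rangle=0$, since otherwise $\widehat h\notin L^2(0,1)$.

Write \eqref{eq:Fourier} at $\xi+a$ and split the integral at $\eta=a$. This gives
\[
(L-z)S_a^*h=S_a^*g-aS_a^*h+\frac1{\sqrt{2\pi}}\int_0^a\widehat h(\eta)\,S^*_{a-\eta}q\,\rmd\eta .
\]
Subtract $(L-z)h=g$, multiply by $i/a$, and let $a\to0^+$. Since $S_a^*$ is strongly continuous on $H_+^{-1/2}$, we obtain \eqref{eq:comm}.
\end{proof}

Let $z$ belong to the resolvent set of $L$, so that $z\ne0$, and let $g\in\Dc$. Take $h=\Res_zg$ and apply $\Res_z$ to \eqref{eq:comm}. We find that $\Res_zg\in\Dom(X^*)$ and
\begin{equation}\label{eq:XR}
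X^*\Res_zg=\Res_z(xg)-i\Res_z^2g-\frac{i}{2\pi z}\langle q,\Res_zg\rangle\,\Res_zq .
\end{equation}
In particular, the subspace $\mathcal C=\Dom(L)\cap\Dom(X^*)$ of $\mathcal D$ contains $\Res_i\Dc$. It is therefore a core for $L$.

\begin{prop}[Negative spectral data]\label{prop:Wu}
The kernel of $L$ is orthogonal to $q$. Every nonzero eigenvalue $\la$ is negative and simple. If $f$ is a normalized eigenfunction for $\la$, then $f\in\mathcal C$, and with $p=-\langle f,X^*f\rangle$,
\begin{equation}\label{eq:Wu}
\langle f,q\rangle I_+f=2\pi,\qquad |\langle f,q\rangle|^2=-2\pi\la,\qquad \im p=\frac1{2|\la|}.
\end{equation}
\end{prop}

\begin{proof}
The first claim is in Lemma~\ref{lem:comm}. Now apply that lemma with $h=f$, $z=\la$ and $g=0$. Pairing \eqref{eq:comm} with $f$ gives the first identity in \eqref{eq:Wu}, and \eqref{eq:zero-frequency} then gives the second. Hence $\la<0$. No eigenfunction for $\la$ is orthogonal to $q$, so $\la$ is simple.

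By Proposition~\ref{prop:KLV}, $\la$ is isolated. Choose $g\in\Dc$ with $\langle f,g\rangle\ne0$. For a small circle around $\la$, we have $\langle f,g\rangle f=-(2\pi i)^{-1}\oint\Res_zg\,\rmd z$. By \eqref{eq:XR}, $X^*\Res_zg$ is continuous on this circle. Since $X^*$ is closed, $f\in\Dom(X^*)$. The first two identities in \eqref{eq:Wu} give $|I_+f|^2=2\pi/|\la|$, and the third follows from \eqref{eq:Xfacts}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ac}: the positive spectrum}

\begin{proof}
Throughout, $z=\la+iy$ with $y>0$. We first note that, for $\phi,\psi\in L^2_+$,
\begin{equation}\label{eq:Hardy}
\int_\R\bigl(|\langle\phi,\Res_z\psi\rangle|^2+|\langle\psi,\Res_z\phi\rangle|^2\bigr)\rmd\la
\le4\pi\|\psi\|^2\sup_{\la\in\R}\im\langle\phi,\Res_z\phi\rangle .
\end{equation}
Indeed, as functions of $\la$, $\langle\phi,\Res_z\psi\rangle$ and $\langle\phi,\Res_{\bar z}\psi\rangle=\overline{\langle\psi,\Res_z\phi\rangle}$ lie in the Hardy spaces of opposite half-planes. So the left side of \eqref{eq:Hardy} is the squared $L^2$ norm of their difference, which is $2iy\langle\Res_z\phi,\Res_z\psi\rangle$. Now use Cauchy--Schwarz together with $y\|\Res_z\phi\|^2=\im\langle\phi,\Res_z\phi\rangle$ and $\int y\|\Res_z\psi\|^2\,\rmd\la=\pi\|\psi\|^2$.

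Let $g\in\Dc$, $k=-ixg$, and $G(z)=\langle g,\Res_zg\rangle$. Pairing \eqref{eq:XR} with $g$ and using \eqref{eq:Xfacts} gives the Riccati-type identity
\begin{equation}\label{eq:Riccati}
G'(z)=\bigl[\langle k,\Res_zg\rangle+\langle g,\Res_zk\rangle\bigr]-\frac{\langle g,\Res_zq\rangle\langle q,\Res_zg\rangle}{2\pi z}.
\end{equation}
Both $G$ and the bracket are Cauchy transforms of finite real measures. Their imaginary parts are therefore bounded in $L^1(\rmd\la)$, uniformly in $y$.

Fix $\la_0>0$. By Proposition~\ref{prop:Wu}, it is not an eigenvalue. So there is an open interval $I$, with $\la_0\in I\subset(\la_0/2,2\la_0)$, such that
\[
\psi=\mathbf 1_I(L)q\quad\text{satisfies}\quad\|\psi\|^2\le\la_0/8 .
\]
Take a real $\chi\in C_c^\infty(I)$ equal to one near $\la_0$, and put $\phi=\chi(L)g$. We have $|\chi(\la)-\chi(E)|\lesssim|E-z|$ for all real $E$. The spectral measure of the pair $(g,q)$ has finite variation, since $g\in H^{1/2}_+$ and $q\in H_+^{-1/2}$. Hence, uniformly for $z\in\C_+$,
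\begin{gather*}
\chi(\la)\langle g,\Res_zq\rangle=\langle\phi,\Res_z\psi\rangle+O(1),\qquad
\chi(\la)\langle q,\Res_zg\rangle=\langle\psi,\Res_z\phi\rangle+O(1),\\
\chi(\la)^2G(z)=\langle\phi,\Res_z\phi\rangle+O(1).
\end{gather*}
Let $m(y)=\sup_\la\im\langle\phi,\Res_z\phi\rangle$, which is finite. By \eqref{eq:Riccati} and \eqref{eq:Hardy}, with constants $C$ independent of $y$,
\begin{align*}
m(y)&\le C+\int_I\bigl|\partial_\la(\chi^2\im G)\bigr|\,\rmd\la
\le C+\frac1{\pi\la_0}\int_I\chi^2\,|\langle g,\Res_zq\rangle|\,|\langle q,\Res_zg\rangle|\,\rmd\la\\
&\le C+\frac1{\pi\la_0}\int_\R\bigl(|\langle\phi,\Res_z\psi\rangle|^2+|\langle\psi,\Res_z\phi\rangle|^2\bigr)\rmd\la
\le C+\frac{m(y)}2 .
\end{align*}
Thus $m(y)\le2C$. The spectral measure of $\chi(L)g$ has a bounded Poisson integral, so it is absolutely continuous. Since $\Dc$ is dense, the range of $\chi(L)$ lies in the absolutely continuous subspace. As $\la_0>0$ was arbitrary, the theorem follows.
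\end{proof}

The negative spectrum is discrete. Writing $\mathcal H_{\rm ac}$ for the absolutely continuous subspace of $L$, we conclude that
\begin{equation}\label{eq:decomposition}
L^2_+=\ker L\ \oplus\ \overline{\operatorname{span}}\{f_j\}\ \oplus\ \mathcal H_{\rm ac}.
\end{equation}

\section{Asymptotics of the bound states}\label{sec:solitons}

\begin{prop}[The soliton limit]\label{prop:soliton}
Put $h_j=\langle f_j,q\rangle f_j$. Then
\[
\lim_{|t|\to\infty}\Bigl\|U(t)h_j-\Pi R_{p_j}\Bigl(\cdot-\frac t{\im p_j}\Bigr)\Bigr\|=0 .
\]
\end{prop}

\begin{proof}
Define contractions $U_j(t)h=(U(t)h)(\cdot-2t\la_j)$, and fix $z\in\C_+$. Formula \eqref{eq:explicit} at the point $z-2t\la_j$ reads
\begin{equation}\label{eq:moving}
\bigl[U_j(t)(X^*-z)h\bigr](z)-2t\bigl[U_j(t)(L-\la_j)h\bigr](z)=\frac{I_+h}{2\pi i},\qquad h\in\mathcal C .
\end{equation}
The first term is bounded in $t$. Hence $[U_j(t)k](z)\to0$ for $k\in(L-\la_j)\mathcal C$. This space is dense in $f_j^\perp$, because $\mathcal C$ is a core and $\la_j$ is simple. The convergence therefore holds for all $k\perp f_j$, and in particular for $k=(X^*+p_j)f_j$.

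Now take $h=f_j$ in \eqref{eq:moving}. We obtain $-(z+p_j)[U_j(t)f_j](z)\to I_+f_j/(2\pi i)$. By \eqref{eq:Wu},
\[
[U_j(t)h_j](z)\longrightarrow\frac i{z+p_j}=\Pi R_{p_j}(z).
\]
Thus $U_j(t)h_j\rightharpoonup\Pi R_{p_j}$ in $L^2_+$. The convergence is strong, because \eqref{eq:Wu} gives
\[
\|U_j(t)h_j\|^2\le\|h_j\|^2=2\pi|\la_j|=\frac\pi{\im p_j}=\|\Pi R_{p_j}\|^2 .
\]
Finally, translate back and use $-2\la_j=1/\im p_j$.
\end{proof}

\section{Trace-class comparison and the radiation limit}\label{sec:radiation}

We now assume \eqref{eq:decay}.

\subsection{The trace-class bound and the wave operators}

\begin{lemma}[Trace-class bound]\label{lem:trace}
For every $M>0$, the operator $T_{u_0}P_M:L^2_+\to H_+^{-s-1}$ is trace class.
\end{lemma}

\begin{proof}
In the weighted case, write $u_0=vw$ with $v=\langle x\rangle^\beta u_0\in H^{-1/2}$ and $w=\langle x\rangle^{-\beta}\in H^2$. Then
\[
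\langle D\rangle^{-1/2}u_0P_M=\bigl(\langle D\rangle^{-1/2}v\langle D\rangle^{-2}\bigr)\bigl(\langle D\rangle^2wP_M\bigr).
\]
By Peetre's inequality, the Fourier kernels of the two factors are bounded by multiples of
\[
\langle\xi-\eta\rangle^{-1/2}|\widehat v(\xi-\eta)|\langle\eta\rangle^{-3/2}
\quad\text{and}\quad
\langle\xi-\eta\rangle^{2}|\widehat w(\xi-\eta)|\mathbf 1_{(0,M)}(\eta).
\]
Both factors are thus Hilbert--Schmidt. Since $H^{-1/2}\subset H^{-s-1}$, the claim follows.

If $u_0\in L^1$, write $T_{u_0}P_Mh=\int u_0(y)\,(P_Mh)(y)\,\Pi\delta_y\,\rmd y$. The rank-one maps $h\mapsto(P_Mh)(y)\Pi\delta_y$ are continuous in $y$ and have constant finite norm, because $s+1>\frac12$. So the integral converges in trace norm.
\end{proof}

For a bounded interval $I$, the operator $\mathbf 1_I(L)$ maps $H_+^{-s-1}$ boundedly into $L^2_+$, by \eqref{eq:scale}. Hence $\mathbf 1_I(L)(L-D)\mathbf 1_I(D)$ is trace class. By Proposition~\ref{prop:Birman}, the limits
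\[
\Omega_\pm=\operatorname*{s-lim}_{T\to\pm\infty}e^{-iTL}e^{iTD}
\]
exist, map $L^2_+$ unitarily onto $\mathcal H_{\rm ac}$, and satisfy $L\Omega_\pm=\Omega_\pm D$. By \eqref{eq:scale} again, $\Omega_\pm$ and $\Omega_\pm^*$ are bounded on $H^r_+$ for $|r|\le s+1$.

\subsection{A Duhamel formula and distant wave packets}
For $g\in\Dc$, $t\in\R$ and $a\ge0$, put $g_{t,a}=e^{-itD^2}S_a^*e^{itD^2}g$. Explicitly,
\begin{equation}\label{eq:gta}
\widehat g_{t,a}(\xi)=e^{it(a^2+2a\xi)}\,\widehat g(\xi+a),\qquad\xi>0 .
\end{equation}

\begin{lemma}[Duhamel formula]\label{lem:Duhamel}
If $g\in\Dc$ and $\operatorname{supp}\widehat g\subset(0,M)$, then
\begin{equation}\label{eq:Duhamel}
e^{itD^2}g-U(t)g=2it\int_0^MS_aU(t)T_{u_0}g_{t,a}\,\rmd a\qquad\text{in }H_+^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $z\in\C_+$ and set $h=i\int_0^Me^{iaz}g_{t,a}\,\rmd a$. Then $\widehat h$ is smooth on $[0,\infty)$ and has bounded support, so $h\in\mathcal D$. By \eqref{eq:gta}, we have $(X^*-2tD)g_{t,a}=i\partial_ag_{t,a}$, $g_{t,0}=g$ and $g_{t,M}=0$. Integrating in $a$, and evaluating \eqref{eq:gta} at $\xi=0$, we get
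\[
(X^*-2tD-z)h=g,\qquad I_+h=2\pi i\,[e^{itD^2}g](z).
\]
Thus \eqref{eq:explicit} becomes
\[
[U(t)g](z)+2t\,[U(t)T_{u_0}h](z)=[e^{itD^2}g](z).
\]
Since $e^{iaz}k(z)=[S_ak](z)$, this is \eqref{eq:Duhamel} evaluated at $z$.
\end{proof}

The large factor $t$ in \eqref{eq:Duhamel} is absorbed by the following estimate. It holds for an arbitrary $h$, so it needs no information about $U(t)$ beyond boundedness.

\begin{lemma}[Smoothing estimate]\label{lem:smoothing}
For $g\in\Dc$, $h\in L^2_+$ and $t\ne0$,
\begin{equation}\label{eq:smoothing}
2|t|\int_0^\infty\bigl|\langle e^{itD^2}g,S_ah\rangle\bigr|^2\,\rmd a\le\|g\|_{L^1}^2\|h\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Plancherel's theorem in $a$, the integral is at most $2\pi\|\overline{e^{itD^2}g}\;h\|^2$. Now use $\|e^{itD^2}g\|_{L^\infty}\le(4\pi|t|)^{-1/2}\|g\|_{L^1}$.
\end{proof}

Put $V(t)=e^{-itD^2}U(t)$ and $g^T=e^{iTD}g=g(\cdot+T)$.

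\begin{prop}[Distant wave packets evolve freely]\label{prop:far}
For every $g\in\Dc$,
\[
\lim_{T\to\pm\infty}\ \sup_{\pm t>0}\ \bigl|\langle g^T,V(t)g^T\rangle-\|g\|^2\bigr|=0 .
\]
\end{prop}

\begin{proof}
Choose $M$ with $\operatorname{supp}\widehat g\subset(0,M)$. By Lemma~\ref{lem:trace}, we may write
\[
T_{u_0}P_M=\sum_n\langle\psi_n,\cdot\,\rangle\phi_n,\qquad\|\psi_n\|=1,\qquad\sum_n\|\phi_n\|_{H^{-s-1}}<\infty .
\]
Apply \eqref{eq:Duhamel} to $g^T$ and pair with $e^{itD^2}g^T$. Both $(g^T)_{t,a}$ and $S_a^*e^{itD^2}g^T$ lie in the range of $P_M$. Hence
\[
\|g\|^2-\langle g^T,V(t)g^T\rangle
=2it\sum_n\int_0^M\bigl\langle e^{itD^2}g^T,S_aP_MU(t)\phi_n\bigr\rangle\bigl\langle\psi_n,(g^T)_{t,a}\bigr\rangle\,\rmd a .
\]
By \eqref{eq:scale}, $\|P_MU(t)\phi_n\|\lesssim_M\|\phi_n\|_{H^{-s-1}}$. Also $\|g^T\|_{L^1}=\|g\|_{L^1}$. So Cauchy--Schwarz and \eqref{eq:smoothing} give
\begin{equation}\label{eq:far-sum}
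\sup_{tT>0}\bigl|\|g\|^2-\langle g^T,V(t)g^T\rangle\bigr|\lesssim_M\|g\|_{L^1}\sum_n\|\phi_n\|_{H^{-s-1}}\,\nu_T(\psi_n),
\end{equation}
where the suprema are taken over $t$, and
\[
\nu_T(\psi)=\sup_{tT>0}\Bigl(2|t|\int_0^\infty\bigl|\langle\psi,(g^T)_{t,a}\rangle\bigr|^2\,\rmd a\Bigr)^{1/2}.
\]
Since $\langle\psi,(g^T)_{t,a}\rangle=\langle S_ae^{itD^2}\psi,e^{itD^2}g^T\rangle$, estimate \eqref{eq:smoothing} shows that the seminorms $\nu_T$ satisfy $\nu_T(\psi)\le\|g\|_{L^1}\|\psi\|$.

If $\psi\in\Dc$ and $tT>0$, then \eqref{eq:gta} and one integration by parts give
\[
\bigl|\langle\psi,(g^T)_{t,a}\rangle\bigr|
=\Bigl|\int_0^\infty e^{i(2ta+T)\xi}\,\overline{\widehat\psi(\xi)}\,\widehat g(\xi+a)\,\rmd\xi\Bigr|
\le\frac{C_{\psi,g}}{2|t|a+|T|}.
\]
Hence $\nu_T(\psi)\le C_{\psi,g}|T|^{-1/2}$. By density, $\nu_T(\psi)\to0$ as $|T|\to\infty$ for every $\psi\in L^2_+$. Dominated convergence in \eqref{eq:far-sum} completes the proof.
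\end{proof}

\subsection{The radiation limit}

\begin{prop}[Scattering on the absolutely continuous subspace]\label{prop:radiation}
For every $g\in\Dc$,
\[
\lim_{t\to\pm\infty}\bigl\|U(t)\Omega_\pm g-e^{itD^2}g\bigr\|=0 .
\]
\end{prop}

\begin{proof}
Let $h\in\mathcal C$ and $\gamma\in\Dc$. Write \eqref{eq:explicit} at $z=x+iy$, multiply by $\overline{\gamma(x)}$, integrate in $x$, and let $y\to0^+$. Since $\int\gamma=0$, we obtain
\[
\langle\gamma,U(t)(X^*-2tL)h\rangle=\langle x\gamma,U(t)h\rangle .
\]
Take $\gamma=e^{itD^2}k$ with $k\in\Dc$. Then $x\gamma=e^{itD^2}(x-2tD)k$, and so
\begin{equation}\label{eq:V-intertwine}
\langle k,V(t)(X^*-2tL)h\rangle=\langle(x-2tD)k,V(t)h\rangle .
\end{equation}

Let $V$ be a weak operator limit of the contractions $V(t_n)$ along a sequence $t_n\to\pm\infty$. Dividing \eqref{eq:V-intertwine} by $t_n$ and passing to the limit gives $\langle k,VLh\rangle=\langle Dk,Vh\rangle$. Since $\Dc$ and $\mathcal C$ are cores, $VL\subset DV$. Hence $Ve^{-iTL}=e^{-iTD}V$ for all $T$. By Proposition~\ref{prop:far},
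\[
\langle g,V\Omega_\pm g\rangle=\lim_{T\to\pm\infty}\langle g,Ve^{-iTL}e^{iTD}g\rangle=\lim_{T\to\pm\infty}\langle g^T,Vg^T\rangle=\|g\|^2 .
\]
Every sequence $t_n\to\pm\infty$ has a subsequence along which $V(t_n)$ converges weakly. Therefore $\langle g,V(t)\Omega_\pm g\rangle\to\|g\|^2$ as $t\to\pm\infty$. Since $\|V(t)\Omega_\pm g\|\le\|g\|$, it follows that $V(t)\Omega_\pm g\to g$ in $L^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: soliton resolution}\label{sec:final}

\begin{proof}
The assertions about $f_j$ and $p_j$ are in Proposition~\ref{prop:Wu}. Put
\[
g_\pm=\Omega_\pm^*q\in H^s_+,\qquad u_\infty^\pm=2\rea g_\pm\in H^s(\R).
\]
By \eqref{eq:scale} and Proposition~\ref{prop:Wu}, the vector $A_0^sq$ belongs to $L^2_+$ and is orthogonal to $\ker L$. Expand it according to \eqref{eq:decomposition} and apply $A_0^{-s}$. This gives
\begin{equation}\label{eq:expansion}
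q=\sum_jh_j+\Omega_\pm g_\pm\qquad\text{in }H^s_+ .
\end{equation}
By \eqref{eq:Wu}, the orthogonal vectors $A_0^sh_j$ have squared norms $2\pi|\la_j|(\la_j+\ka)^{2s}$, where $1\le\la_j+\ka\le\ka$. Hence $\sum_j|\la_j|<\infty$, and \eqref{eq:scale} gives
\begin{equation}\label{eq:tail}
\sup_t\Bigl\|U(t)\sum_{|\la_j|<\delta}h_j\Bigr\|_{H^s}^2\lesssim\sum_{|\la_j|<\delta}|\la_j| .
\end{equation}

By \eqref{eq:scale}, the vectors $h_j$ and $\Omega_\pm g$, $g\in\Dc$, belong to $H^{s+1}_+$. So the differences in Propositions~\ref{prop:soliton} and~\ref{prop:radiation} are bounded in $H^{s+1}$. They tend to zero in $L^2$, hence in $H^s$; for $s>0$ this follows by interpolation. The operators $U(t)\Omega_\pm-e^{itD^2}$ are uniformly bounded on $H^s_+$, in which $\Dc$ is dense. Therefore
\[
\lim_{t\to\pm\infty}\bigl\|U(t)\Omega_\pm g_\pm-e^{itD^2}g_\pm\bigr\|_{H^s}=0 .
\]

Apply $U(t)$ to \eqref{eq:expansion}, and recall that $U(t)q=\Pi u(t)$. Only finitely many $j$ satisfy $|\la_j|\ge\delta$. The preceding limits and \eqref{eq:tail} thus yield
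\[
\limsup_{t\to\pm\infty}\Bigl\|\Pi u(t)-\sum_{|\la_j|\ge\delta}\Pi R_{p_j}\Bigl(\cdot-\frac t{\im p_j}\Bigr)-e^{itD^2}g_\pm\Bigr\|_{H^s}^2\lesssim\sum_{|\la_j|<\delta}|\la_j| .
\]
Every real $F\in H^s$ equals $2\rea\Pi F$, and $\Pi e^{t\partial_x|D|}u_\infty^\pm=e^{itD^2}g_\pm$. Taking real parts therefore proves \eqref{eq:resolution}. If $N<\infty$, choose $\delta$ smaller than every $|\la_j|$ to obtain \eqref{eq:resolution-finite}.
\end{proof}

\end{document}
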